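\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dd}{\,d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title[Endpoint restriction in codimension two]{A short proof of the endpoint eigenfunction restriction estimates in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the $L^2$ norm of a Laplace eigenfunction of frequency $\lambda$ on a submanifold $\Sigma$ of codimension two. Wang and Zhang recently proved that this norm is $o(\lambda^{1/2}\sqrt{\log\lambda})$ for smooth data and $O(\lambda^{1/2})$ for real-analytic data, using the Stein--Street theory of singular Radon transforms. We prove both estimates, in all dimensions, without any result on Radon transforms or oscillatory singular integrals. Along each geodesic of $\Sigma$, the $TT^*$ operator is governed by a scalar differential inequality whose coefficient comes from the second fundamental form. One integration by parts and the maximal Hilbert transform then suffice. We also shorten the verification of the examples that show optimality.
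\end{abstract}
\maketitle

\renewcommand{\theequation}{\arabic{equation}}
\section{Introduction}

Throughout, $(M,g)$ is a closed smooth Riemannian manifold with $\dim M=n\ge3$, and $e_\lambda$ is a normalized eigenfunction of its Laplacian:
\begin{equation}\label{eig}
-\Delta_ge_\lambda=\lambda^2e_\lambda,\qquad \norm{e_\lambda}_{L^2(M)}=1.
\end{equation}
The size of $e_\lambda$ on a submanifold reflects how strongly it can concentrate. After work of Reznikov \cite{Rez} on hyperbolic surfaces, Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu} determined the sharp powers of $\lambda$ in the $L^p$ restriction estimates. Tacy \cite{Tacy} obtained the corresponding bounds for quasimodes.

A logarithm survived in one case. If $\Sigma$ has codimension two, these works give
\begin{equation}\label{bgt}
\norm{e_\lambda}_{L^2(\Sigma)}\le C\lambda^{1/2}\sqrt{\log\lambda},\qquad\lambda\ge2,
\end{equation}
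while zonal harmonics grow only like $\lambda^{1/2}$. This raised the question whether
\begin{equation}\label{logfree}
\norm{e_\lambda}_{L^2(\Sigma)}\le C\lambda^{1/2}.
\end{equation}
Chen--Sogge \cite{CS} confirmed \eqref{logfree} for geodesics when $n=3$. Wang--Zhang \cite{WZ1} did so for totally geodesic $\Sigma$ in every dimension, and for curves of finite type when $n=3$. They recently settled the general question in \cite{WZ2} with the following two theorems. The purpose of this paper is to give a simpler proof of the first.

\begin{mainthm}\label{thm1}
Let $\Sigma\subset M$ be a smooth closed embedded submanifold of codimension two. For all integers $m\ge2$ and all $\lambda\ge2$,
\begin{equation}\label{quant}
\norm{e_\lambda}_{L^2(\Sigma)}^2\le A_m\lambda+\frac Bm\lambda\log\lambda,
\end{equation}
where $A_m$ depends only on $M,g,\Sigma,m$ and $B$ only on $M,g,\Sigma$. Hence $\norm{e_\lambda}_{L^2(\Sigma)}=o(\lambda^{1/2}\sqrt{\log\lambda})$ as $\lambda\to\infty$. When $(M,g)$ and $\Sigma$ are real analytic, \eqref{logfree} holds.
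\end{mainthm}

\begin{mainthm}\label{thm2}
Let $M=S^3\times Y$ be the product of the unit sphere and a closed Riemannian manifold of dimension $n-3$, and let $S^2=S^3\cap\{x_4=0\}$. Below, $\Sigma\subset S^2\times Y$ is closed, embedded and of codimension two in $M$, the $e_{\lambda_j}$ are real solutions of \eqref{eig}, and $\lambda_j^2=\nu_j^2-1$ with integers $3\le\nu_1<\nu_2<\cdots$.
\begin{enumerate}
\item[(i)] For each $K\ge1$ one can choose $\Sigma$ of class $C^K$ and $e_{\lambda_j}$ so that $\norm{e_{\lambda_j}}_{L^2(\Sigma)}$ is comparable to $\lambda_j^{1/2}\sqrt{\log\lambda_j}$, with constants depending only on $K$.
\item[(ii)] For each positive function $L(\lambda)=o(\sqrt{\log\lambda})$ one can choose a smooth $\Sigma$ and $e_{\lambda_j}$ so that $\norm{e_{\lambda_j}}_{L^2(\Sigma)}\ge j\lambda_j^{1/2}L(\lambda_j)$.
\end{enumerate}
\end{mainthm}

In \cite{WZ2}, the $TT^*$ operator is converted into a singular Radon transform in $2n-4$ variables. The decisive bound is then quoted from Stein--Street \cite{SS}, which builds on Christ--Nagel--Stein--Wainger \cite{CNSW}. A separate argument, for smooth curves in dimension three, quotes Ricci--Stein \cite{RS}.

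We use none of these theorems. Our observation is that the Hamiltonian of the restricted evolution exceeds the geodesic Hamiltonian of $\Sigma$ by a \emph{square}, $\frac12|\theta|^2$, where $\theta$ is the normal momentum of a geodesic chord of $\Sigma$. This square makes wave packets oscillate, and it also moves them off the geodesics of $\Sigma$. The second effect is only linear in $|\theta|$, so it can be treated as an error at every scale. What is left is a one-dimensional problem along each geodesic of $\Sigma$.

Several ingredients come from earlier work. The splitting at distance $\lambda^{-1/m}$, the use of Taylor polynomials below that distance, and the idea of applying the Bargmann transform are from \cite{WZ2}. A comparison with the intrinsic Laplacian of $\Sigma$ appears in \cite{WZ1} in the totally geodesic case, and the time-dependent $TT^*$ argument is as in \cite{Tacy}. Lemma~\ref{lem:W} is a form of the wave packet calculus of C\'ordoba--Fefferman \cite{CF} and Tataru \cite{Tat}. The division of an oscillatory singular integral into a Hilbert transform and a decaying part follows Ricci--Stein \cite{RS}; see also Pan \cite{Pan} and Greenblatt \cite{Gr}. As in \cite{SS}, analyticity enters through a Noetherian property.

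\subsection*{Proof outline}
Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm1}. Stationary phase in the two normal frequencies gives a kernel $V(t-s)/(t-s)$ and an evolution equation for $V$. The Bargmann transform, transported along the geodesics of $\Sigma$, turns this equation into a scalar differential inequality. On a time interval of length $r$, the total oscillation is at most of order $\mu=\lambda r^3\max|\kappa|^2$, where $\kappa$ is the second fundamental form along the geodesic. If $\mu\le1$, we compare with the Hilbert transform. If $\mu>1$ and $\kappa$ is close to a polynomial, an integration by parts gives decay. Since $\mu$ grows geometrically with $r$, the scales can be summed. The polynomial approximation holds for $r\le c_m\lambda^{-1/m}$ in the smooth case and for $r\le c$ in the analytic case.

Section~\ref{sec:lower}, which is independent, proves Theorem~\ref{thm2}. The lacunary construction there is that of \cite{WZ2}, which was inspired by \cite{MS}. We only shorten the computation.

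\subsection*{Notation}
Constants $C,c>0$ are independent of $\lambda$, and they depend on $m$ only when this is indicated. For an operator, $O(\alpha)$ means that its norm on $L^2$ is at most $C\alpha$. Unlabelled norms are $L^2$ norms or operator norms. If $I$ is an interval, $3I$ and $5I$ are its concentric dilates. We put $h=1/\lambda$ and $D=-i\partial$, and $\Op$ is the semiclassical Weyl quantization on $\R^{n-2}$.

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\section{Proof of Theorem 1}\label{sec:upper}

\subsection{The \texorpdfstring{$TT^*$}{TT*} reduction}

Let $P=-\frac12h^2\Delta_g$, with principal symbol $p$, and let $U(t)=e^{-itP/h}$. Near a point of $\Sigma$ take coordinates $(x,z)\in\R^{n-2}\times\R^2$ in which $\Sigma=\{z=0\}$ and $\partial_{z_1},\partial_{z_2}$ form an orthonormal normal frame along $\Sigma$. They can be taken analytic if the data are. Then
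\begin{equation}\label{eq:p}
p(x,0,\xi,\zeta)=p_0(x,\xi)+\tfrac12|\zeta|^2,
\end{equation}
where $p_0$ generates the geodesic flow of $\Sigma$.

Fix a real cutoff $\beta(x)$ supported in the chart, a real $\varrho\in C_c^\infty(\R)$ with $\varrho(\frac12)=1$, and a small power of two $\delta>0$. Define $T:L^2(M)\to L^2([0,\delta]\times\R^{n-2})$ by
\[
Tu(t,x)=\beta(x)\,[\varrho(P)U(t)u](x,0).
\]
Then $\norm{Te_\lambda}^2=\delta\int|\beta(x)e_\lambda(x,0)|^2\dd x$. Finitely many charts cover $\Sigma$, so it is enough to bound $\norm{TT^*}$ by the right side of \eqref{quant}, and by $C\lambda$ in the analytic case. We have
\[
TT^*f(t)=\int_0^\delta K(t-s)f(s)\dd s,
\]
where $K(\tau)$ has kernel $\beta(x)[\varrho^2(P)U(\tau)]((x,0),(y,0))\beta(y)$. The kernel in brackets is taken with respect to Riemannian volume.

\subsection{The propagator kernel and normal stationary phase}

We recall the WKB parametrix \cite[Section~2]{BGT04}, \cite[Chapters~10 and~14]{Zw}. For $X,Y$ in a compact part of the chart and $|\tau|\le\delta$, the kernel of $\varrho^2(P)U(\tau)$ with respect to $dY$ is
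\begin{equation}\label{eq:wkb}
(2\pi h)^{-n}\int e^{i(\varphi(\tau,X,\Xi)-Y\cdot\Xi)/h}\,b(\tau,X,\Xi;h)\dd\Xi+O(1).
\end{equation}
The amplitude is bounded in $C^\infty$ uniformly in $h$ and is supported in a fixed ball $|\Xi|\le R$. The phase solves $\partial_\tau\varphi+p(X,\varphi_X)=0$ with $\varphi|_{\tau=0}=X\cdot\Xi$, and the time-$\tau$ flow of $p$ sends $(\varphi_\Xi,\Xi)$ to $(X,\varphi_X)$.

Write $\rho=(x,\xi)\in\R^{2n-4}$. Choose $\chi\in C_c^\infty$ equal to one near $\supp\beta\times\{|\xi|\le R\}$, and compact sets $\Omega,\Omega'$ over the chart, so that each of $\supp\chi,\Omega,\Omega'$ lies in the interior of the next. Cut off $p_0$ outside a neighborhood of $\Omega'$, so that $p_0\in C_c^\infty$, and denote its Hamiltonian flow by $\rho\mapsto\rho_t$. For small $\delta$ and $|t|\le2\delta$, we have $\rho_t\in\Omega'$ if $\rho\in\Omega$, and $\rho_t\notin\supp\chi$ if $\rho\notin\Omega$.

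\begin{lemma}[The restricted evolution]\label{lem:V}
For $|\tau|\le\delta$ there are operators $V(\tau)=O(1)$ on $L^2(\R^{n-2})$, smooth in $\tau$, and a smooth function $\theta(\tau,\rho)\in\R^2$, independent of $h$, compactly supported in $\rho$ and zero at $\tau=0$, with the following properties.
\begin{enumerate}
\item[(a)] $K(\tau)=O(h^{-2})$ for $|\tau|\le h$, and $K(\tau)=(h\tau)^{-1}V(\tau)+O(\tau^{-2})$ for $|\tau|\ge h$.
\item[(b)] $hD_\tau V=-\Op\bigl(p_0+\frac12|\theta(\tau,\cdot)|^2\bigr)V+O(h)$, and $V=\Op(\chi)V+O(h)$.
\item[(c)] If $\rho=(x,\xi)\in\Omega'$, the trajectory of $p$ that is at $(x,0,\xi,\theta(\tau,\rho))$ at time $\tau$ has $z=0$ at time $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi(\tau,x,0,\eta,\zeta)=x\cdot\eta-\tau\omega(\tau,x,\eta,\zeta)$. The function $\omega$ is smooth and equals $p_0(x,\eta)+\frac12|\zeta|^2$ at $\tau=0$. For small $\delta$ it is therefore strictly convex in $|\zeta|\le R$, with one critical point $\zeta_*(\tau,x,\eta)=O(\tau)$. A star will denote evaluation at $z=0$, $\zeta=\zeta_*$. Put $\Phi=\varphi_*=x\cdot\eta-\tau\omega_*$ and
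\[
\mathcal I_\tau[v]u(x)=(2\pi h)^{2-n}\iint e^{i(\Phi(\tau,x,\eta)-y\cdot\eta)/h}v(x,\eta)u(y)\dd y\dd\eta.
\]
The mixed Hessian $\Phi_{x\eta}$ is close to the identity. Thus H\"ormander's $L^2$ theorem \cite[Chapter~IX]{St} and the usual composition formula \cite[Chapter~10]{Zw} give, for $v$ and $a$ bounded in $C_c^\infty$,
\begin{equation}\label{eq:fio}
\mathcal I_\tau[v]=O(1),\qquad \Op(a)\mathcal I_\tau[v]=\mathcal I_\tau[a(x,\Phi_x)v]+O(h).
\end{equation}

Let $\tilde\beta=\beta(\det g)^{-1/2}|_{z=0}$. By \eqref{eq:wkb}, $K(\tau)=\mathcal I_\tau[\tilde v]\tilde\beta+O(1)$, where
\[
\tilde v=(2\pi h)^{-2}\beta(x)\int_{\R^2}e^{-i\tau(\omega-\omega_*)/h}\,b\dd\zeta.
\]
For $|\tau|\le h$, this amplitude is $O(h^{-2})$ in $C^\infty$. For $|\tau|\ge h$, stationary phase \cite[Theorem~7.7.6]{Ho1} gives, with all derivatives in $(x,\eta)$,
\[
\tilde v=\frac v{h\tau}+O(\tau^{-2}),\qquad v=\frac{\beta\,b_*}{2\pi i\,(\det\omega_{\zeta\zeta})_*^{1/2}}.
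\]
Here the signature factor $e^{-i(\pi/2)\operatorname{sgn}\tau}$ has converted $1/|\tau|$ into $1/(i\tau)$. So (a) holds with $V(\tau)=\mathcal I_\tau[v]\tilde\beta$, and $v$ is bounded in $C^\infty$ in all of $(\tau,x,\eta)$.

The map $\eta\mapsto\Phi_x$ is close to the identity. We may therefore define $\theta$ near $\Omega'$ by $\theta(\tau,x,\Phi_x)=(\varphi_z)_*$, and cut it off farther out. At $\tau=0$ it equals $\zeta_*=0$. Since $(\varphi_\zeta)_*=0$, we obtain (c), and also $\Phi_x=(\varphi_x)_*$ and $\partial_\tau\Phi=(\partial_\tau\varphi)_*$. By \eqref{eq:p}, the equation for $\varphi$ becomes
\[
-\partial_\tau\Phi=p_0(x,\Phi_x)+\tfrac12|\theta(\tau,x,\Phi_x)|^2.
\]
Finally, $hD_\tau V=\mathcal I_\tau[(\partial_\tau\Phi)v]\tilde\beta+O(h)$, and $\chi(x,\Phi_x)=1$ on $\supp v$. Hence \eqref{eq:fio} gives (b).
\end{proof}

Fix an even $\psi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac14,\frac14]$. Put
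\[
k_r(\tau)=\frac{\psi(\tau/r)-\psi(2\tau/r)}\tau .
\]
Let $r_0\le\delta/8$ be a power of two, to be chosen later. All sums over $r$ run through the powers of two in $[h,r_0]$. The sum $\sum_rk_r(\tau)$ is $O(\min\{h^{-1},|\tau|^{-1}\})$, and it equals $1/\tau$ for $h\le|\tau|\le r_0/4$. Lemma~\ref{lem:V}(a) and Young's inequality in $t$ give
\begin{equation}\label{eq:reduce}
\norm{TT^*}\le C\lambda\Bigl(\log\frac1{r_0}+\norm S\Bigr),\qquad
Sf(t)=\sum_r\int k_r(t-s)V(t-s)f(s)\dd s,
\end{equation}
where $S$ acts on $L^2([0,\delta]\times\R^{n-2})$ and $C$ is independent of $r_0$.

\subsection{The Bargmann transform}

For $\phi\in L^2(\R^{n-2})$, let $\phi^\rho(y)=e^{i\xi\cdot y/h}\phi(y-x)$ and
\[
W^\phi u(\rho)=(2\pi h)^{-(n-2)/2}\langle u,\phi^\rho\rangle.
\]
Plancherel's theorem in $\xi$ shows that $\norm{W^\phi u}=\norm\phi\norm u$. With $\phi_0=(\pi h)^{-(n-2)/4}e^{-|y|^2/2h}$, we obtain isometries
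\[
W_t=W^{\phi_0}e^{it\Op(p_0)/h}:L^2(\R^{n-2})\to L^2(\R^{2n-4}).
\]

\begin{lemma}[Symbols act by multiplication]\label{lem:W}
For $|t|\le1$ and $a$ in a bounded subset of $C_c^\infty(\R^{2n-4})$,
\[
\biggl\lVert\frac{W_t\Op(a)u-a(\rho_t)W_tu}{h+h^{1/2}|\nabla a(\rho_t)|}\biggr\rVert_{L^2(d\rho)}\le C\norm u.
\]
\end{lemma}

\begin{proof}
By Egorov's theorem \cite[Theorem~11.1]{Zw}, $e^{it\Op(p_0)/h}\Op(a)e^{-it\Op(p_0)/h}$ is the quantization of $\rho\mapsto a(\rho_t)$, up to $O(h)$. So we may take $t=0$. For $w\in\R^{2n-4}$ let $\ell_w=w\cdot(y,hD_y)$. Then
\[
\Op(a)=(2\pi)^{4-2n}\int\hat a(w)e^{i\ell_w}\dd w,\qquad
W_0e^{i\ell_w}u=e^{iw\cdot\rho}\,W^{\phi}u\quad\text{with }\phi=e^{-i\ell_w}\phi_0.
\]
The spectral theorem gives $\norm{\phi-\phi_0+i\ell_w\phi_0}\le\frac12\norm{\ell_w^2\phi_0}\le Ch|w|^2$. Integrating in $w$, we find
\[
W_0\Op(a)=aW_0+\sum_j(\partial_ja)W^{\phi_j}+O(h),
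\]
where the $\phi_j$ are the components of $(y,hD_y)\phi_0$. Their norms are $O(h^{1/2})$.
\end{proof}

Fix $f\in C_c^\infty((0,\delta)\times\R^{n-2})$. For $t,s\in[-\delta,2\delta]$ with $|t-s|\le\delta$, define the continuous functions
\begin{equation}\label{eq:FEG}
\begin{gathered}
F(t,s,\rho)=[W_tV(t-s)f(s)](\rho),\qquad E(t,s,\rho)=\frac{|\theta(t-s,\rho_t)|^2}{2h},\\
G=|F|+\frac{|\partial_tF+iEF|}{1+|t-s|E}.
\end{gathered}
\end{equation}

\begin{proposition}[The scalar equation]\label{prop:G}
We have
\[
\norm{G(t,s,\cdot)}\le C\norm{f(s)},\qquad \norm{F(t,s,\cdot)}_{L^2(\Omega^c)}\le Ch\norm{f(s)}.
\]
\end{proposition}

\begin{proof}
Let $a=\frac12|\theta(t-s,\cdot)|^2$. Since $hD_tW_t=W_t\Op(p_0)$, Lemma~\ref{lem:V}(b) gives
\[
\partial_tF=-ih^{-1}W_t\Op(a)V(t-s)f(s)+O(1)f(s).
\]
As $\theta$ vanishes at $\tau=0$, we have $|\nabla a|\le C|t-s||\theta|$, and hence
\[
h^{-1/2}|\nabla a(\rho_t)|\le C|t-s|E^{1/2}\le C(1+|t-s|E).
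\]
The first bound now follows from Lemma~\ref{lem:W}. For the second, use $V=\Op(\chi)V+O(h)$ and apply Lemma~\ref{lem:W} to $\chi$, which vanishes near $\rho_t$ when $\rho\notin\Omega$.
\end{proof}

\subsection{The second fundamental form and polynomial models}

Let $\kappa(x,\xi)=-\partial_zp(x,0,\xi,0)\in\R^2$. Up to sign, this is the second fundamental form of $\Sigma$ evaluated on the vector dual to $\xi$. In this subsection and the next, we fix $\rho\in\Omega$, omit it from $E,F,G$, and write $\kappa_\rho(t)=\kappa(\rho_t)$. All constants are uniform in $\rho$. For a function $\pi$ of one variable, set
\[
\Theta[\pi](t,s)=\frac1{t-s}\int_s^t(u-s)\pi(u)\dd u.
\]

\begin{lemma}[The normal momentum of a chord]\label{lem:chord}
If $\delta$ is small, then
\[
\bigl|\theta(t-s,\rho_t)-\Theta[\kappa_\rho](t,s)\bigr|\le C|t-s|^2\max_{[s,t]}|\kappa_\rho|.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:V}(c), there is a trajectory $(x,z,\xi,\zeta)(u)$ of $p$ with $z(s)=z(t)=0$, $(x,\xi)(t)=\rho_t$ and $\zeta(t)=\theta(t-s,\rho_t)$. By \eqref{eq:p}, Hamilton's equations read
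\[
\dot z=\zeta+O(|z|),\qquad \dot\zeta=\kappa(x,\xi)+O(|z|+|\zeta|),\qquad(\dot x,\dot\xi)=H_{p_0}(x,\xi)+O(|z|).
\]
Let $l=|t-s|$ and $Z=\max_{[s,t]}|\zeta|$. Gronwall's inequality gives $|z|\le ClZ$ and $|(x,\xi)(u)-\rho_u|\le Cl^2Z$. Thus $\dot\zeta=\kappa_\rho+O(Z)$. Integrating by parts,
\[
0=\int_s^t\dot z\dd u=(t-s)\zeta(t)-\int_s^t(u-s)\dot\zeta\dd u+O(l^2Z),
\]
so $\zeta(t)=\Theta[\kappa_\rho](t,s)+O(lZ)$. Moreover, $Z\le|\zeta(t)|+l\max|\dot\zeta|\le Cl(\max|\kappa_\rho|+Z)$. For small $\delta$ this gives $Z\le Cl\max|\kappa_\rho|$, and the lemma follows.
\end{proof}

Let $\mathcal D$ be the family of dyadic intervals $I\subset[0,\delta)$ with $h\le|I|\le r_0$. For $I\in\mathcal D$, put
\[
r=|I|,\qquad\kappa_I=\max_{5I}|\kappa_\rho|,\qquad\mu_I=r^3\kappa_I^2/h.
\]
Lemma~\ref{lem:chord} implies
\begin{equation}\label{eq:E}
0\le E\le C\mu_I/r\quad\text{on }3I\times3I.
\end{equation}
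From now on we fix $m\ge2$ and a small $c_m>0$, and assume one of the following:
\begin{enumerate}
\item[(S)] $r_0\le c_mh^{1/m}$;
\item[(A)] $r_0\le c_m$, and $|H_{p_0}^m\kappa|\le C_m\sum_{j<m}|H_{p_0}^j\kappa|$ on $\Omega'$.
\end{enumerate}

\begin{lemma}[Polynomial models]\label{lem:poly}
If $\mu_I>1$, there is a real polynomial $q(t,s)$ of degree at most $2m$, with $q(t,t)=0$, such that $|E-q|\le C_m\mu_I$ on $3I\times3I$ and
\[
C_m^{-1}\mu_I/r\le\max_{s\in3I}|q(t,s)|\le C_m\mu_I/r\qquad\text{for every }t\in3I.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the Taylor polynomial of $\kappa_\rho$ of degree $m-1$ at the center of $I$, and let $\mathcal R=r^m\max_{5I}|\kappa_\rho^{(m)}|$. Then $r^j|\kappa_\rho^{(j)}-\pi^{(j)}|\le C_m\mathcal R$ on $5I$ for $0\le j<m$. We claim that $\mathcal R\le C_mr\kappa_I$.

Under (S), we have $\mathcal R\le C_mh$, while $\mu_I>1$ gives $r\kappa_I\ge h^{1/2}$. Under (A), the equivalence of norms on polynomials of degree less than $m$ gives $r^j|\kappa_\rho^{(j)}|\le C_m(\kappa_I+\mathcal R)$ on $5I$ for $j<m$. Since $\kappa_\rho^{(j)}(t)=(H_{p_0}^j\kappa)(\rho_t)$, it follows that $\mathcal R\le C_mr(\kappa_I+\mathcal R)$. This proves the claim when $c_m$ is small.

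Thus $|\kappa_\rho-\pi|\le C_mr\kappa_I\le\frac12\kappa_I$ on $5I$. The explicit formula
\[
\Theta[\pi](t,s)=-\sum_{j<m}\frac{\pi^{(j)}(t)}{(j+2)!}(s-t)^{j+1}
\]
and the equivalence of norms show that, for each $t\in3I$, the quantity $\max_{s\in3I}|\Theta[\pi](t,s)|$ is comparable to $r\max_{5I}|\pi|$, and so to $r\kappa_I$. By Lemma~\ref{lem:chord}, $|\theta(t-s,\rho_t)-\Theta[\pi](t,s)|\le C_mr^2\kappa_I$ on $3I\times3I$. We take $q=|\Theta[\pi]|^2/2h$.
\end{proof}

\subsection{The estimate along one geodesic}

The next lemma is a van der Corput estimate for approximate solutions of $\partial_tF=-iqF$. It requires no smoothness in $s$. Put $\epsilon=1/(12m+6)$ and $J=[-\frac32,\frac32]$.

\begin{lemma}[Decay]\label{lem:decay}
Let $0<r\le1\le\mu$. Let $q$ be a real polynomial of degree at most $2m$ with $q(t,t)=0$ and $C_0^{-1}\mu\le\max_{s\in J}|q(t,s)|\le C_0\mu$ for all $t\in J$. Let $F,\partial_tF,G$ be continuous on $J^2$, with $|F|\le G$ and $|\partial_tF+iqF|\le C_0r\mu G$. Then
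\[
\Bigl\lVert\int k_1(t-s)F(t,s)\dd s\Bigr\rVert_{L^2(|t|\le1/2)}\le C\bigl(\mu^{-\epsilon}\norm F_{L^2(J^2)}+r^\epsilon\norm G_{L^2(J^2)}\bigr),
\]
where $C$ depends only on $m$ and $C_0$.
\end{lemma}

\begin{proof}
The square of the left side is at most $\int_{J^3}\Psi Z\dd t\dd s\dd s'$, where
\[
\Psi=\psi(t/2)k_1(t-s)k_1(t-s'),\qquad Z=F(t,s)\overline{F(t,s')}.
\]
With $Q=q(t,s)-q(t,s')$, we have $\partial_tZ=-iQZ+Z_1$ and $|Z_1|\le Cr\mu\,G(t,s)G(t,s')$. Set
\[
N=\min\{\mu,r^{-1}\}^{1/3},\qquad\Lambda=\mu/N.
\]
Divide the identity $(\Lambda+iQ)Z=\Lambda Z-\partial_tZ+Z_1$ by $\Lambda+iQ$ and integrate by parts in $t$. Since $|\partial_tQ|\le C\mu$, this gives
\begin{equation}\label{eq:ibp}
\int\Psi Z\le C\int_{J^3}\Bigl(\frac\Lambda{\Lambda+|Q|}+\frac1\Lambda+\frac\mu{\Lambda^2}\Bigr)|Z|+CrN\norm G^2.
\end{equation}

For fixed $t,s$, the polynomial $s'\mapsto Q$ has maximum modulus at least $\mu/(2C_0)$ on $J$, because $q(t,t)=0$. Factoring it into linear factors shows that $|\{s'\in J:|Q|\le\sigma\mu\}|\le C\sigma^{1/2m}$ for $0<\sigma\le1$. With $\sigma=N^{-2m/(2m+1)}$, we get
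\[
\int_J\frac\Lambda{\Lambda+|Q|}\dd s'\le C\sigma^{1/2m}+\frac1{N\sigma}\le CN^{-1/(2m+1)}.
\]
Also $1/\Lambda\le\mu/\Lambda^2\le1/N$ and $rN\le r^{2/3}$. By Schur's test in $(s,s')$, the right side of \eqref{eq:ibp} is at most $CN^{-1/(2m+1)}\norm F^2+Cr^{2/3}\norm G^2$. It remains to note that $N^{-1/(2m+1)}\le\mu^{-2\epsilon}+r^{2\epsilon}$ and $|F|\le G$.
\end{proof}

We return to the functions in \eqref{eq:FEG}, and write $F_0(s)=F(s,s)$.

\begin{proposition}[Summation over scales]\label{prop:sum}
Under \textup{(S)} or \textup{(A)},
\[
\Bigl\lVert\sum_r\int k_r(t-s)F(t,s)\dd s\Bigr\rVert_{L^2(0,\delta)}\le C_m\norm{F_0}+C_m\sum_rr^{\epsilon/2}\Bigl(\frac1r\iint_{|t-s|\le3r}G^2\dd t\dd s\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
For $I\in\mathcal D$, with $r=|I|$, and a function $Z(t,s)$, put
\[
S_IZ(t)=\ind_I(t)\int k_r(t-s)Z(t,s)\dd s,\qquad[Z]_I=r^{-1/2}\norm Z_{L^2(3I\times3I)}.
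\]
The Cauchy--Schwarz inequality gives $\norm{S_IZ}\le C[Z]_I$. We regard $F_0$ as a function of $(t,s)$ independent of $t$.

\emph{One interval.} We claim that, with $\alpha_I=\min\{\mu_I,\mu_I^{-\epsilon}\}$,
\begin{equation}\label{eq:one}
\norm{S_IF-\ind_{\{\mu_I\le1\}}S_IF_0}\le C_m\bigl(\alpha_I\norm{F_0}_{L^2(3I)}+r^{\epsilon/2}[G]_I\bigr).
\end{equation}
By \eqref{eq:FEG} and \eqref{eq:E}, $|\partial_tF+iEF|\le C(1+\mu_I)G$ on $3I\times3I$. Integrating from $s$ to $t$, we obtain
\begin{equation}\label{eq:duh}
\bigl[F-e^{-i\int_s^tE(u,s)\dd u}F_0\bigr]_I\le Cr(1+\mu_I)[G]_I.
\end{equation}
The exponent is $O(\mu_I)$, so this proves \eqref{eq:one} when $\mu_I\le1$.

If $\mu_I>1$, Lemma~\ref{lem:poly} gives $|\partial_tF+iqF|\le C_m\mu_IG$. Rescale $3I$ to $J$ and apply Lemma~\ref{lem:decay} to the rescaled polynomial $rq$. The result is
\[
\norm{S_IF}\le C_m\bigl(\mu_I^{-\epsilon}[F]_I+r^\epsilon[G]_I\bigr).
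\]
When $\mu_I\le r^{-1/2}$, \eqref{eq:duh} gives $[F]_I\le[F_0]_I+Cr^{1/2}[G]_I$. When $\mu_I>r^{-1/2}$, we use $\mu_I^{-\epsilon}[F]_I\le r^{\epsilon/2}[G]_I$. In both cases \eqref{eq:one} follows.

\emph{The Hilbert transform.} The number $\mu_I$ does not decrease when $I$ is replaced by its parent. So at each point $t$, the sum $\sum_{\mu_I\le1}S_IF_0(t)$ consists of the terms $k_r*F_0(t)$ for consecutive scales $r$, and it telescopes. It is therefore bounded by a constant times
\[
\sup_{\sigma>0}\Bigl|\int_{|t-s|>\sigma}\frac{F_0(s)}{t-s}\dd s\Bigr|.
\]
This maximal Hilbert transform has $L^2$ norm at most $C\norm{F_0}$ \cite[Chapter~I]{St}.

\emph{The errors.} Suppose $t\in3I\cap3I'$ and $|I|\le|I'|/4$. Then $5I\subset5I'$, so $\mu_I\le\mu_{I'}/64$. Hence, among the intervals with $t\in3I$, only boundedly many have $\mu_I$ in a given range $[2^l,2^{l+1})$. It follows that $\sum_I\alpha_I\ind_{3I}\le C_m$. For $\norm u=1$, the Cauchy--Schwarz inequality now gives
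\begin{gather*}
\sum_I\alpha_I\norm{F_0}_{L^2(3I)}\norm u_{L^2(I)}\le C_m\norm{F_0},\\
\sum_{|I|=r}[G]_I\norm u_{L^2(I)}\le\Bigl(\frac3r\iint_{|t-s|\le3r}G^2\dd t\dd s\Bigr)^{1/2}.
\end{gather*}
The function to be estimated is $\sum_IS_IF$. Pairing it with $u$ and using \eqref{eq:one} proves the proposition.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Each $W_t$ is an isometry, so $\norm{Sf}$ is the $L^2(dt\,d\rho)$ norm of
\[
[W_tSf(t)](\rho)=\sum_r\int k_r(t-s)F(t,s,\rho)\dd s.
\]
By Proposition~\ref{prop:G}, the region $\rho\notin\Omega$ contributes at most $Ch\log(1/h)\norm f$. On $\Omega$, we take the $L^2(d\rho)$ norm in Proposition~\ref{prop:sum}. Proposition~\ref{prop:G} gives
\[
\iint|F_0|^2\dd s\dd\rho+\frac1r\iiint_{|t-s|\le3r}G^2\dd t\dd s\dd\rho\le C\norm f^2,
\]
and $\sum_rr^{\epsilon/2}\le C_m$. Thus $\norm S\le C_m$ under either (S) or (A).

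In the smooth case, take the largest $r_0$ allowed by (S). Then \eqref{eq:reduce} gives
\[
\norm{TT^*}\le\lambda\Bigl(C_m+\frac Cm\log\lambda\Bigr),
\]
with $C$ independent of $m$. This proves \eqref{quant}. The little-o bound follows because $m$ is arbitrary.

In the analytic case, $\kappa$ and $H_{p_0}$ are analytic near $\Omega'$. The ring of analytic germs at a point is Noetherian \cite[Section~6.3]{Ho2}, so the module generated by $\kappa,H_{p_0}\kappa,H_{p_0}^2\kappa,\dots$ is finitely generated. Near each point of $\Omega'$ we therefore have a relation
\[
H_{p_0}^m\kappa=\sum_{j<m}a_jH_{p_0}^j\kappa
\]
with analytic coefficients $a_j$. Applying $H_{p_0}$ gives such a relation for every larger $m$. By compactness, the inequality in (A) holds on $\Omega'$ for one fixed $m$. We may then take $r_0$ independent of $\lambda$, and \eqref{eq:reduce} gives \eqref{logfree}.
\end{proof}

\begin{remark}
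Analyticity was used only to obtain the inequality in (A). That inequality is trivial for totally geodesic $\Sigma$. By compactness and homogeneity in $\xi$, it also holds if $\kappa$ never vanishes to infinite order along a unit-speed geodesic of $\Sigma$. So \eqref{logfree} is valid for these smooth submanifolds in every dimension.
\end{remark}

\section{Proof of Theorem 2}\label{sec:lower}

It suffices to find curves $\Gamma\subset S^2$ and eigenfunctions on $S^3$. We then take $\Sigma=\Gamma\times Y$ and multiply the eigenfunctions by $\operatorname{Vol}(Y)^{-1/2}$.

\subsection{Graphs over the equator}

For a $2\pi$-periodic function $z$ with $\norm z_{C^1}\le\frac12$, let $\Gamma$ be the embedded curve
\[
\gamma(t)=(\cos z(t)\cos t,\ \cos z(t)\sin t,\ \sin z(t),\ 0).
\]
Its arclength measure is comparable to $dt$. The distance $d$ between $\gamma(s)$ and $\gamma(t)$ satisfies
\begin{equation}\label{eq:hav}
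\sin^2\frac d2=\sin^2\frac{z(s)-z(t)}2+\cos z(s)\cos z(t)\sin^2\frac{s-t}2.
\end{equation}
In particular, for $|s-t|\le1$, we have $d<\pi/2$ and $d$ is comparable to $|s-t|$.

For an interval $J$, let $\mathcal N_\nu(J)$ be the maximum of $\int_J|u(\gamma(t))|^2\dd t$ over normalized eigenfunctions $u$ on $S^3$ with eigenvalue $\nu^2-1$. The maximum is attained at a real $u$. By $TT^*$ and the addition theorem \cite[Chapter~IV]{SW}, it is the norm on $L^2(J)$ of the operator with kernel
\[
\frac\nu{2\pi^2}\,\frac{\sin\nu d}{\sin d}.
\]
For $|J|\le1$ this kernel is $O(\nu\min\{\nu,|s-t|^{-1}\})$, so $\mathcal N_\nu(J)\le C\nu\log\nu$. This gives the upper bound in (i).

\subsection{A local lower bound}

For $j\ge5$, let $a_j=2\pi2^{-j}$ and $J_j=[8a_j,10a_j]$. For $\ell\ge2j$, set
\[
N=2^\ell,\qquad q(t)=q_{j,\ell}(t)=c_0\sum_{k=j}^\ell2^{-k/2}\cos(2^kt).
\]
Then $|q|\le C$ and $|q^{(i)}|\le C_iN^{i-1/2}$ for $i\ge1$. Splitting the sum at $2^k|s-t|=1$ shows that $|q(s)-q(t)|^2\le|s-t|$ if $c_0$ is a small absolute constant.

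\begin{lemma}\label{lem:lower}
There are absolute constants $c,\ell_0$ with the following property. If $\ell\ge\max\{2j,\ell_0\}$, $\nu\ge N^2$, and $z=\nu^{-1/2}q$ on $J_j$, then $\mathcal N_\nu(J_j)\ge c\nu\ell$.
\end{lemma}

\begin{proof}
For $t<s$ in $J_j$, put $\tau=s-t$ and $Q=(q(s)-q(t))^2/2\tau$. Then $0\le Q\le\min\{\frac12,CN\tau\}$ and $|\partial_sQ|\le CN$. By the mean value theorem and \eqref{eq:hav}, for some $\tau'$ between $\tau$ and $d$,
\[
\tfrac12(d-\tau)\sin\tau'=\sin^2\frac d2-\sin^2\frac\tau2=\frac\tau{2\nu}\bigl(Q+O(\tau)\bigr).
\]
Hence $d-\tau=O(N\tau/\nu)$, so that $\tau/\sin\tau'$ and $\tau/\sin d$ are both $1+O(\tau+N/\nu)$. Substituting back and using $\nu\ge N^2$, we get $\nu d=\nu\tau+Q+O(\tau)$. Therefore
\[
\frac{2\sin\nu d\,\cos\nu\tau}{\sin d}=\frac{\sin Q}\tau+\frac{\sin(2\nu\tau+Q)}\tau+O\Bigl(1+\frac N\nu\min\{\nu,\tau^{-1}\}\Bigr).
\]
For fixed $t$, the last two terms have integrals in $s$ of size $O(1+N\nu^{-1}\log\nu)=O(1)$. For the oscillating term, use the bound $C\nu$ when $\tau\le1/\nu$, and integrate by parts against $e^{2i\nu\tau}$ when $\tau>1/\nu$.

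Now test the operator on $e^{i\nu t}$. Use $\sin Q\ge Q/2\ge0$, and keep only $t\in[8a_j,9a_j]$ and $\tau\le a_j$. Since $a_j$ is a period of each term of $q$, orthogonality gives
\[
\frac{\mathcal N_\nu(J_j)}\nu\ge\frac c{a_j}\int_0^{a_j}\!\int_{8a_j}^{9a_j}\frac{(q(t+\tau)-q(t))^2}{\tau^2}\dd t\dd\tau-C
=c'\sum_{k=j}^\ell\int_0^{a_j}\frac{\sin^2(2^{k-1}\tau)}{2^k\tau^2}\dd\tau-C.
\]
Each of the last integrals is at least $\frac12\int_0^\pi u^{-2}\sin^2u\dd u$, and there are at least $\ell/2$ of them.
\end{proof}

\subsection{The fixed curves}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The intervals $(7a_j,11a_j)$, $j\ge5$, are disjoint and lie in $(0,2\pi)$. Let $\chi_j$ be a smooth cutoff supported in the $j$th one and equal to one on $J_j$. Put $K_j=K$ for part (i) and $K_j=j$ for part (ii). For a rapidly increasing sequence $\ell_j$, set
\[
\nu_j=2^{4K_j\ell_j},\qquad z_j=\nu_j^{-1/2}\chi_j\,q_{j,\ell_j}.
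\]
Then $\norm{z_j}_{C^{K_j}}\le C_{j,K_j}2^{-K_j\ell_j}\le2^{-j}$ once $\ell_j$ is large. So the periodic extension of $z=\sum_{j\ge5}z_j$ satisfies $\norm z_{C^1}\le\frac12$. It is $C^K$ in case (i) and smooth in case (ii). Lemma~\ref{lem:lower} provides real normalized eigenfunctions with
\[
\norm{e_{\lambda_j}}_{L^2(\Gamma)}^2\ge\frac c{K_j}\lambda_j\log\lambda_j.
\]
This proves (i). For (ii), we also take $\ell_j$ so large that $j^3L(\lambda_j)^2\le c\log\lambda_j$. In both cases we renumber the sequence to start at $j=1$.
\end{proof}

\end{document}
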